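\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{The uniform gap in the Burau estimate\\ for the entropy of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy of a braid is at least the logarithm of the spectral radius of its Burau matrix at any unit complex number $\eta$. Band and Boyland found the braids and the roots of unity for which equality holds. We study the largest fraction $\kappa_n(\eta)$ of the entropy that this estimate can capture, over all braids, or equivalently all pseudo-Anosov braids, on $n$ strings. We show that $\kappa_n(\eta)=1$ exactly when $\eta$ is a root of unity of order between $2$ and $n-1$. At every other point of the circle the estimate can therefore be improved by a factor independent of the braid. More precisely, we give an explicit formula for $1-\kappa_n(\eta)$ which is correct up to absolute multiplicative constants for all $n$ and all $\eta$.
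\end{abstract}

\section{Introduction}
A braid $\beta\in B_n$ determines an isotopy class of homeomorphisms of the $n$-punctured disk. The least topological entropy in this class, $h(\beta)$, measures the dynamical complexity which the braid forces. For a pseudo-Anosov braid it is the logarithm of the expansion factor. A lower bound that is easy to compute comes from the reduced Burau matrix $B(\beta,t)$. Writing $\sr$ for spectral radius, Fried \cite{Fried} and Kolev \cite{Kolev} proved the \emph{Burau estimate}
\begin{equation}\label{burest}
 \log\sr B(\beta,\eta)\le h(\beta)\qquad\text{for }|\eta|=1 .
\end{equation}

Band and Boyland \cite{BB}, whose result overlaps in part with \cite{SKL}, determined when \eqref{burest} is an equality at a root of unity. For a pseudo-Anosov braid this can only happen at $\eta=-1$, and it does so exactly when the invariant foliations have odd order at the strings and even order at interior singularities. They also announced that the inequality is strict for a pseudo-Anosov braid at every irrational angle.

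Later work has produced gaps for individual maps. McMullen \cite{McM1} showed that for a pseudo-Anosov map with an interior singularity of odd order, the homological spectral radii of all finite covers stay away from the expansion factor. Koberda \cite{Kob} treated characters of infinite order for maps with orientable foliations. In a measurable setting, Forni \cite{Forni} proved a spectral gap for twisted cohomology over typical translation surfaces. These results do not say how nearly sharp \eqref{burest} can be when the braid varies. That question is measured by the best constant in the estimate,
\[
 \kappa_n(\eta)=\sup\left\{\frac{\log\sr B(\beta,\eta)}{h(\beta)}\ :\ \beta\in B_n,\ h(\beta)>0\right\}\in[0,1].
\]
Squier's Hermitian form \cite{Squier,McM2} shows that $\kappa_n(e^{i\theta})=0$ for $|\theta|\le 2\pi/n$. The reducible examples in \cite{BB} show that $\kappa_n(\eta)=1$ if $\eta^a=-1$ for some $a\le n/3$. Our first result locates the two extreme values completely.

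\begin{theorem}\label{thm1}
Let $n\ge3$ and $\eta=e^{i\theta}$ with $|\theta|\le\pi$. Then $\kappa_n(\eta)=1$ if and only if $\eta$ is a root of unity whose order $d$ satisfies $2\le d\le n-1$, and $\kappa_n(\eta)=0$ if and only if $|\theta|\le2\pi/n$. The supremum defining $\kappa_n(\eta)$ is unchanged if it is taken over pseudo-Anosov braids only.
\end{theorem}

The main result gives the size of the gap $1-\kappa_n(\eta)$, uniformly in both variables. For $m\ge1$ put
\[
 u_m=\tfrac12|1-\eta^m|,\qquad \psi_m=\log(1/u_m).
\]
Thus $u_m$ is small when $\eta^m$ is near $1$, and $\psi_m$ is small when $\eta^m$ is near $-1$. Define
\begin{equation}\label{defG}
 G_n(\eta)=\min\left\{1,\ \ \min_{1\le a\le n/3}\frac{\psi_a}{\log(n/a)},\ \
 \min_{1\le a<d\le n-a}\frac{\psi_a+u_d^2}{\log(2+\psi_a/u_d^2)}\right\}.
\end{equation}
Terms with $\psi_a=\infty$ are omitted, and a remaining term with $u_d=0$ is read as $0$.

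\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that for all $n\ge3$ and all $|\eta|=1$,
\[
 C^{-1}G_n(\eta)\le 1-\kappa_n(\eta)\le C\,G_n(\eta).
\]
\end{theorem}

So every $n$-braid satisfies
\[
 h(\beta)\ge\bigl(1+C^{-1}G_n(\eta)\bigr)\log\sr B(\beta,\eta).
\]
The next theorem describes the gap in three regimes. In the first two we also obtain the leading constant.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] If $\zeta$ is a root of unity of order $d$, with $2\le d\le n-1$, then
\[
 \lim_{\eta\to\zeta}\ (1-\kappa_n(\eta))\log\frac1{|\eta-\zeta|}=\min_{1\le a\le n-d}\log\frac{2}{|1-\zeta^a|}.
\]
\item[(b)] If $n\ge5$ and $|\theta-\pi|\le\pi/(2n)$, then
\[
 \frac{\psi_1}{\log(2n-1)}\le1-\kappa_n(e^{i\theta})\le\frac{\psi_1}{\log\cot(\pi/n)} .
\]
\item[(c)] If $\theta/2\pi$ is badly approximable, then $n^2(1-\kappa_n(e^{i\theta}))$ lies between two positive constants depending only on $\theta$.
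\end{enumerate}
\end{theorem}

We do not determine the exact value of $\kappa_n(\eta)$ when it is strictly between $0$ and $1$, and we have not computed the constant in Theorem~\ref{thm2}.

The upper bounds on the gap come from two explicit families of braids. For the lower bounds we convert a large Burau eigenvalue into a plane curve, parametrized by a transversal to the stable foliation, whose H\"older exponent is close to $1$. This is a twisted form of a construction of Franks and Shub, which Fathi \cite{Fathi} and Boyland \cite{Boy} applied to pseudo-Anosov maps. Related objects are Bufetov's H\"older cocycles \cite{Buf} and the embedded interval exchanges of \cite{AGPR}. The first return map of the foliation matches pieces of the curve by rotations, so the curve must bend. On an interval which maximizes the H\"older quotient, little bending is possible. We compare these two facts.

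\section{Preliminaries}
\subsection{Conventions and elementary estimates}
We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, whose value may change from line to line. \emph{Small} means less than a suitable positive absolute constant. Since $B(\beta,1)$ has finite order, $\kappa_n(1)=0$, and also $G_n(1)=1$. By complex conjugation we may thus assume $\eta=e^{i\theta}$ with $0<\theta\le\pi$. We abbreviate $\kappa=\kappa_n(\eta)$ and $G=G_n(\eta)$.

Put $v_m=\frac12|1+\eta^m|$. Then $u_m^2+v_m^2=1$ and $v_m^2\le2\psi_m$, and $\psi_m\lesssim v_m^2$ when $v_m^2\le\frac12$. Let $F(a,d)$ be the last quotient in \eqref{defG}, and let
\[
 S(N,d)=|1+\eta^d+\dots+\eta^{(N-1)d}|\le\min(N,1/u_d).
\]

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] For every $K\ge1$ we have $u_d^2\le F(a,d)\lesssim(\psi_a+Ku_d^2)/\log(2K)$.
\item[(b)] If $0<u_d\le\frac1{100}$ and $u_m\ge\sqrt{u_d}$, then $\psi_{|m-d|}\lesssim\psi_m+u_d^2$.
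\item[(c)] There is an absolute $c>0$ with $S(N,d)\le N(1+cN^2u_d^2)^{-1/2}$ for $N\ge2$. If $Nu_d\le\frac12$, then $\log(N/S(N,d))\lesssim N^2u_d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $(x+1)/\log(2+x)$ increases on $[0,\infty)$. Compare its value at $x=\psi_a/u_d^2$ with its values at $0$ and at $x+K$.

(b) The addition formula gives $u_{|m-d|}/u_m\ge1-u_d^2-u_dv_m/u_m$. The quantity subtracted from $1$ is at most $\frac12$. It is also $\lesssim\psi_m+u_d^2$, since $v_m/u_m\lesssim\sqrt{\psi_m}$ when $\psi_m\le1$.

(c) Write $u_d=\sin x$ with $0\le x\le\pi/2$. If $Nu_d\le2$, then $Nx\le\pi$ and $S=\sum_{j=1}^N\cos((N+1-2j)x)$. For $N\ge2$ it follows that $1-S/N$ is comparable to $N^2x^2$. If $Nu_d\le\frac12$ we also have $S/N\ge\cos(\pi/4)$. If $Nu_d\ge2$, use $S\le1/u_d$.
\end{proof}

\subsection{The Burau representation and weighted surfaces}\label{sub:burau}
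General references are \cite{Birman} and \cite{FLP}. Let $D$ be the $n$-punctured disk, and let $\chi:\pi_1(D)\to S^1$ send the standard loop about each puncture to $\eta$. The twisted cohomology $H^1(D;\chi)$ is dual to the specialized Burau module, so $\beta$ acts on it with spectral radius $\sr B(\beta,\eta)$. A cocycle $c$ defines an action of the fundamental group on $\C$ by the isometries
\begin{equation}\label{action}
 H(\gamma)z=\chi(\gamma)z+c(\gamma).
\end{equation}
The class of $c$ vanishes exactly when this action has a global fixed point.

Let $Y\subset D$ be a disk with $k$ holes. A hole is either a puncture or a subdisk containing punctures, and its \emph{weight} is the number of punctures in it. A $k$-braid which respects the weights gives, by cabling, an $n$-braid with the same entropy. Since $\pi_1(Y)$ is a free factor of $\pi_1(D)$, the restriction $H^1(D;\chi)\to H^1(Y;\chi)$ is onto. Eigenvalues on $H^1(Y;\chi)$ therefore occur on $H^1(D;\chi)$. Taking all weights equal to $a$ gives
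\begin{equation}\label{cable}
 \kappa_n(\eta)\ge\kappa_k(\eta^a)\qquad\text{if }ka\le n .
\end{equation}

\subsection{Reducible and pseudo-Anosov braids}
We use three known facts. The entropy $h(\beta)$ is the infimum of the displacement of $\beta$ in the Teichm\"uller metric \cite{Bers}. The curve graph is hyperbolic, and a class acts on it loxodromically exactly when it is pseudo-Anosov \cite{MM1}. If two curves have sufficiently distant projections to a subsurface $Y$, then every geodesic between them has a vertex which misses $Y$ \cite{MM2}. The way we produce pseudo-Anosov classes from these facts is standard; compare \cite{Man}.

\begin{lemma}\label{pAlem}
The supremum defining $\kappa$ may be restricted to pseudo-Anosov braids.
\end{lemma}

\begin{proof}
Let $\beta$ be reducible with $r=\sr B(\beta,\eta)>1$. By \eqref{burest} it has a pseudo-Anosov component $Y$. After passing to a power, $\beta$ preserves $Y$ and an essential curve $c\subset\partial Y$. Fix a pseudo-Anosov braid $\alpha$, and choose $j_0$ so that the curve graph distance $\operatorname{dist}(c,\alpha^jc)$ is large for all $j\ge j_0$.

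Fix such a $j$ and put $g=\beta^k\alpha^j$. The projections to $Y$ of $g^{-1}c=\alpha^{-j}c$ and of $gc$ diverge as $k\to\infty$. For large $k$, a geodesic between these curves therefore passes within distance $1$ of $c$. Hence $\operatorname{dist}(c,g^2c)\ge2\operatorname{dist}(c,gc)-2$. Since $\operatorname{dist}(c,gc)=\operatorname{dist}(c,\alpha^jc)$ is large, $g$ is loxodromic, and so pseudo-Anosov.

By the Cayley--Hamilton theorem, the identity is a linear combination of the matrices $B(\alpha^j,\eta)$ with $j_0\le j\le j_0+n-2$. Since $\limsup r^{-k}|\tr B(\beta^k,\eta)|>0$, one of these $j$ satisfies $\limsup r^{-k}\sr B(\beta^k\alpha^j,\eta)>0$. The triangle inequality in Teichm\"uller space gives $h(\beta^k\alpha^j)\le kh(\beta)+o(k)$, and the lemma follows.
\end{proof}

\section{Eigenvalues and H\"older curves}\label{sect:holder}
In this section we assume $\kappa>0$ and fix any $s$ with
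\begin{equation}\label{defs}
 1-\kappa<s<1 .
\end{equation}
A lower bound valid for all such $s$ is a lower bound for $1-\kappa$.

\subsection{An extremal interval}
Choose $\beta$ with an eigenvalue $\mu$ on $H^1(D;\chi)$ such that $\log|\mu|>(1-s)h(\beta)>0$. Pass to a power whose Thurston normal form preserves every component, reducing curve and puncture, and is the identity or pseudo-Anosov on each component. By the Mayer--Vietoris sequence, the kernel of restriction to the components is a quotient of $H^0$ of the reducing curves. On that space, and on $H^1$ of an identity component, all eigenvalues have modulus $1$. So an eigenclass for $\mu$ restricts nontrivially to a pseudo-Anosov component.

Collapse the boundary circles of that component to punctures, and call the outer one $\infty$. We get a punctured sphere $X$ whose finite punctures have positive weights with sum $n'$, where $3\le n'\le n$. It carries a pseudo-Anosov map $\phi$ with expansion factor $\lambda$, and $\log|\mu|/\log\lambda>1-s$. Give $X$ the singular flat metric in which $\phi$ contracts vertical leaves. Neither invariant foliation has a closed leaf or a saddle connection, and every infinite half-leaf is dense. Let $H$ be the action \eqref{action} of $\pi_1(X)$ given by the eigenclass. It has no global fixed point. Let $\tilde X$ be the universal cover.

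\begin{lemma}\label{franks}
\begin{enumerate}
\item[(a)] There is a continuous $H$-equivariant map $f:\tilde X\to\C$ which is constant on vertical leaves. Its value on a lifted vertical separatrix from a puncture is fixed by the corresponding peripheral element.
\item[(b)] Every piecewise smooth equivariant map $\tilde X\to\C$ which is locally constant near the punctures has signed area zero on a fundamental domain.
\item[(c)] There is a compact nonsingular horizontal segment $I$ with the following property. Identify $I$ with one of its lifts, and put $\Delta([x,x'])=f(x')-f(x)$. After rescaling the metric and $\C$,
\begin{equation}\label{extremal}
 |I|=|\Delta(I)|=1,\qquad |\Delta(J)|\le|J|^{1-s}\quad\text{for all segments }J\subset I .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is peripheral and $\chi(\gamma)=1$, then $|c(\gamma)|=|c(\phi_*\gamma)|=|\mu||c(\gamma)|$, so $c(\gamma)=0$. Every peripheral element therefore has a fixed point in $\C$. So there is a smooth equivariant map $f_0$ which is locally constant near the punctures and singularities, and it is Lipschitz.

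For a lift $\tilde\phi$ and a suitable constant $b$, the operator $\mathcal Tg=\mu^{-1}g\circ\tilde\phi+b$ preserves equivariance. Here the choice of lift may change the argument of $\mu$. The operator contracts uniform distances by $|\mu|^{-1}$, so $\mathcal T^kf_0$ converges to a map $f$ with error $O(|\mu|^{-k})$. In this proof the $O$-constants depend on $\phi$ and $f_0$. For points $p,p'$ at distance $r$ we obtain
\[
 |f(p)-f(p')|=O\bigl(|\mu|^{-k}(1+\lambda^kr)\bigr)\qquad\text{for all }k\ge0 .
\]
If they are joined by a vertical segment, the factor $\lambda^k$ is not needed, and so $f(p)=f(p')$. In general, for $r\le1$, choosing $\lambda^kr$ comparable to $1$ gives the bound $O(r^{\log|\mu|/\log\lambda})$. A peripheral element moves points near its puncture by arbitrarily little, and (a) follows.

For two maps $g,g'$ as in (b), the area forms differ by the exterior derivative of $\frac12\operatorname{Im}\bigl(\overline{(g-g')}\,d(g+g')\bigr)$. This $1$-form descends to $X$ and vanishes near the punctures. Thus all such maps have the same area. As $\mathcal T$ multiplies area by $|\mu|^{-2}$, the area is zero.

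Since $H$ has no global fixed point, $f$ is nonconstant on some compact nonsingular horizontal segment. For its subsegments, $|\Delta(J)|/|J|^{1-s}$ tends uniformly to zero with $|J|$. So this quotient attains a positive maximum, at a segment which we call $I$.
\end{proof}

For $J\subset I$ we put
\[
 \nu(J)=\bigl(|\Delta(J)|/|J|^{1-s}\bigr)^{1/s}\in[0,1].
\]

\subsection{Chords and bands}
A \emph{chord} of a segment $J\subset I$ is a nonsingular vertical segment which meets $J$ exactly in its two ends. It is \emph{direct} if its ends lie on opposite sides of $J$, and \emph{reversing} otherwise. Sliding along it preserves the orientation of $J$ in the first case and reverses it in the second. Closing up a chord along $J$ gives a simple loop $\gamma$. The chord \emph{encloses} the punctures which $\gamma$ separates from $\infty$, and its \emph{weight} $m$ is the sum of their weights. By Lemma~\ref{franks}(a), the isometry $H(\gamma)$ carries the value of $f$ at one end of the chord to its value at the other. We call it the \emph{holonomy} of the chord. Its linear part is $\eta^{\pm m}$.

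Positive curvature occurs only at one-pronged punctures, each of which carries $\pi$. By the Gauss--Bonnet formula, each side of $\gamma$ contains a puncture, and at least two if the chord is direct. Hence $1\le m\le n$, and $2\le m\le n-1$ for a direct chord.

Slit the sphere along $J$ to obtain a disk. All but finitely many boundary points are ends of chords which avoid the endpoints of $J$. Group these chords into \emph{bands} according to the set of punctures enclosed. Two chords in one band cobound an unpunctured disk with four right angles. By Gauss--Bonnet this disk contains no singularity and no endpoint of $J$, so it is a rectangle. Thus each band $e$ is a rectangle of parallel chords, and the widths $\ell_e$ of the bands sum to $|J|$.

The sets enclosed by distinct bands are distinct, and they are nested or disjoint. So there are at most $2n-1$ bands, and at most $n/m$ of weight $m$. Direct chords separate the endpoints of $J$ in the slit sphere, so among any three direct bands, two enclose nested sets. Hence at most two direct bands have a given weight.

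Call $J$ \emph{closed, of weight $d$}, if its endpoints are joined by a direct chord of weight $d$. The two sides of $J$ then face the two sides of the resulting loop. So all bands of $J$ are reversing, and those on either side have total width $|J|/2$. A chord of such a band cuts its side of the loop into two disks, each of total curvature $\pi$ and hence each containing a puncture. It follows that
\begin{equation}\label{sides}
 \begin{array}{l}
 \text{on the inner side, every band has weight }m<d;\\
 \text{on the side of $\infty$, every band has weight $b$ or $d+b$, with }1\le b\le n-d .
 \end{array}
\end{equation}

For a band $e$ of weight $m$, put $c_e=v_m$ if it is direct and $c_e=u_m$ if it is reversing. The next lemma is the source of all our lower bounds.

\begin{lemma}\label{bandlem}
For every $J\subset I$,
\[
 |\Delta(J)|\le\sum_ec_e\ell_e^{1-s}\qquad\text{and}\qquad\nu(J)\le\sum_ec_e^{1/s}.
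\]
If $J$ is closed, then $\nu(J)\le2\sum c_e^{1/s}$, where the sum is over the bands on either one side.
\end{lemma}

\begin{proof}
Let $A_e,A_e'\subset J$ be the ends of $e$. Then $\Delta(A_e')=\eta^{\pm m}\Delta(A_e)$ if $e$ is direct, and $\Delta(A_e')=-\eta^{\pm m}\Delta(A_e)$ if $e$ is reversing. By \eqref{extremal}, $|\Delta(A_e)+\Delta(A_e')|\le2c_e\ell_e^{1-s}$. The ends of the bands cover $J$ twice, which gives the first inequality. The second follows by H\"older's inequality. If $J$ is closed, the ends of the bands on one side cover $J$ once, so $|\Delta(J)|\le2(|J|/2)^{1-s}(\sum c_e^{1/s})^s$.
\end{proof}

Taking $J=I$ gives an explicit gap, which is already positive at every irrational angle.

\begin{corollary}\label{explicit}
If $b=\max_{1\le m\le n}\max(u_m,v_m)$, then $1-\kappa\ge\log(1/b)/\log(2n-1)$.
\end{corollary}

\section{Braids for which the estimate is nearly sharp}\label{sect:examples}
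Before refining Corollary~\ref{explicit}, we give the examples which account for the terms in \eqref{defG}.

\begin{example}\label{ex:twist}
Let $1\le a<d\le n-a$ with $u_a>u_d$, and let $Y$ have three holes of weights $a$, $d-a$, $a$. We cable the $3$-braid $\sigma_1^{2N}\sigma_2^{-2N}$. Its image in $SL(2,\mathbb Z)$ has trace $2+4N^2$, so its entropy is $2\arsinh N$.

Pure braids act on the plane $H^1(Y;\chi)$ by the Gassner representation. A twist about two holes of total weight $m$ has eigenvalues $1$ and $\eta^m$, and the boundary twist is the scalar $\eta^{a+d}$. Put $\xi=\eta^d$, and let $1+P_i$ be the action of $\sigma_i^2$, so that $P_i$ has rank at most one and trace $\xi-1$. The lantern relation gives $\tr(1+P_1)(1+P_2)=\xi(\eta^a+\eta^{-a})$, whence $\tr P_1P_2=-4\xi u_a^2$. With $[N]=1+\xi+\dots+\xi^{N-1}$, our braid acts by $(1+[N]P_1)(1-\xi^{-N}[N]P_2)$. This matrix has determinant $1$ and trace
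\[
 \xi^N+\xi^{-N}+4S^2u_a^2=2+4S^2(u_a^2-u_d^2),\qquad S=S(N,d).
\]
The logarithm of its spectral radius is $2\arsinh(S\sqrt{u_a^2-u_d^2})$. Since $\arsinh(rN)\ge\arsinh N+\log r$ for $0<r\le1$, we obtain
\begin{equation}\label{twistbound}
 1-\kappa\le\frac{\psi_a+\log(N/S)-\frac12\log(1-u_d^2/u_a^2)}{\arsinh N}.
\end{equation}
\end{example}

\begin{example}\label{ex:polygon}
In $B_k$, with $k\ge3$, let $U=\sigma_1\sigma_3\cdots$ and $V=\sigma_2\sigma_4\cdots$. In a suitable basis of the Burau representation, $\sigma_i$ sends $e_i$ to $-\eta e_i$, sends $e_{i\pm1}$ to $e_{i\pm1}+\sqrt\eta\,e_i$, and fixes the other basis vectors. Put $q=2\cos(\pi/k)$. The sums of $\sin(j\pi/k)e_j$ over odd $j$ and over even $j$ span an invariant plane, on which
\[
 U=\begin{pmatrix}-\eta&q\sqrt\eta\\0&1\end{pmatrix},\qquad
 V=\begin{pmatrix}1&0\\q\sqrt\eta&-\eta\end{pmatrix}.
\]
In the double branched cover, $U$ and $V$ lift to multitwists along a chain of curves. Thurston's construction \cite{Th1} represents these by affine maps commuting with the covering involution; the flat surfaces are those of the regular polygons \cite{Veech}. The derivatives are conjugate to the matrices above at $\eta=-1$. So the entropy of a word in $U,V$ which is hyperbolic at $\eta=-1$ is the logarithm of its spectral radius there.

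The matrix $UV^{-1}$ has determinant $1$, and
\begin{equation}\label{UVinv}
 \tr UV^{-1}=2+4\bigl(u_1^2-\sin^2(\pi/k)\bigr).
\end{equation}
For $k=3$ this gives $1-\kappa_4(\eta)\le1-\kappa_3(\eta)\lesssim\psi_1$.

Now let $k\ge5$. The matrix $R=\eta^{-1}UV$ has eigenvalues $e^{\pm2\pi i/k}$, and $\tr U=1-\eta=-\tr UR^{-1}$. The recurrence for traces then gives
\[
 \tr UR^j=(1-\eta)T,\qquad T=\frac{\sin((2j+1)\pi/k)}{\sin(\pi/k)},\qquad\det UR^j=-\eta .
\]
Choose $j$ with $T\ge\cot(\pi/k)>1$. The braid $U(UV)^j$ has entropy $\arcosh T$. If $u_1T\ge1$, it has a Burau eigenvalue of modulus $\exp\arcosh(u_1T)$. The function $\arcosh e^r$ is concave for $r\ge0$ and vanishes at $0$, so $\kappa_k(\eta)\ge\log(u_1T)/\log T$. This is trivially true if $u_1T<1$ as well. Thus
\begin{equation}\label{polybound}
 1-\kappa_k(\eta)\le\frac{\psi_1}{\log\cot(\pi/k)}\qquad(k\ge5).
\end{equation}
\end{example}

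\begin{lemma}\label{upper}
$1-\kappa\lesssim G$.
\end{lemma}

\begin{proof}
For $a\le n/3$, Example~\ref{ex:polygon} and \eqref{cable} with $k=\lfloor n/a\rfloor$ give $1-\kappa\lesssim\psi_a/\log(n/a)$. It remains to show that $1-\kappa\lesssim F(a,d)$. If $u_d=0$, let $N\to\infty$ in \eqref{twistbound}.

Otherwise we may assume that $F(a,d)$ is small. Then $u_d$ is small by Lemma~\ref{elem}(a). Also $\psi_a\le\frac12\log(1/u_d)$, since otherwise the denominator of $F(a,d)$ would be $\lesssim\psi_a$. So $u_d^2/u_a^2\le u_d$. Considering $\psi_a\le1$ and $\psi_a>1$ separately, we also get $u_d^2/u_a^2\lesssim\psi_a+u_d^2$. Take
\[
 N=\max\bigl(1,\lfloor\min(\sqrt{\psi_a},1)/(2u_d)\rfloor\bigr).
\]
By Lemma~\ref{elem}(c), the numerator in \eqref{twistbound} is $\lesssim\psi_a+u_d^2$. Since $\psi_a\le1/u_d$, the denominator is $\gtrsim\log(2+\psi_a/u_d^2)$.
\end{proof}

\section{The size of the gap}
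In the first three subsections we keep the notation of Section~\ref{sect:holder}, and our aim is to show $G\lesssim s$. We assume that $u_d>0$ for $1\le d\le n-1$, since otherwise $G=0$. Put
\[
 Z=3+\sum_{m=1}^n\Bigl(\frac nm\,u_m^{1/(2s)}+2v_m^{1/(2s)}\Bigr),\qquad\Lambda=\log Z .
\]
Then $1<\Lambda\lesssim\log n$. By our count of bands, every $J\subset I$ satisfies
\begin{equation}\label{Zbound}
 \sum_ec_e^{1/(2s)}\le Z .
\end{equation}
One may think of $Z$ as the number of bands that matter. We first treat the case in which $s\Lambda$ is small.

\subsection{Finding a closed segment}
\begin{lemma}\label{partition}
Let $p_i,w_i\ge0$ satisfy $\sum p_i=1$, $\sum w_i\le W$ and $\sum p_i^{1-s}w_i^s\ge1$, where $W\ge3$ and $s\log W$ is small. Then any set of indices over which $\sum p_i\ge\frac1{100}$ has $\sum w_i\ge W^{-C}$.
\end{lemma}

\begin{proof}
Let $p$ and $w$ be the two sums over the given set. We may assume $w\le1$. By H\"older's inequality and $x^{1-s}\le x+s$,
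\[
 1\le p^{1-s}w^s+(1-p)^{1-s}W^s\le pw^s+1-p+Cs\log W .
\]
So $1-w^s\lesssim s\log W$. As this is small, $\log(1/w)\lesssim\log W$.
\end{proof}

\begin{lemma}\label{descent}
If $s\Lambda$ is small, then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some $a\le n/3$ has $\psi_a\lesssim s\Lambda$.
\item[(ii)] There is a closed segment $J\subset I$, of weight $d$, with
\[
 u_d^2\lesssim s\Lambda\qquad\text{and}\qquad\nu(J)\ge\frac{Z^{-C}}{1+\sqrt s/u_d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{bandlem} and \eqref{Zbound}, Lemma~\ref{partition} applies to the bands of $I$ with $p_e=\ell_e$, $w_e=c_e^{1/s}$ and $W=Z$. The bands with $c_e^{1/(2s)}<Z^{-C_1}$ have $\sum w_e\le Z^{1-C_1}$. For a large absolute $C_1$, their total width is therefore less than $\frac1{100}$. There are at most $Z^{C_1+1}$ other bands, and each satisfies
\begin{equation}\label{goodband}
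 \log(1/c_e)\lesssim s\Lambda .
\end{equation}
Put $\rho=Z^{-C_1-1}/200$. Call a chord \emph{good} if it lies in one of these other bands, at distance more than $\rho$ from both vertical sides. The remaining chords have total width at most $\frac1{50}$.

Follow the leaf upward from $x_0\in I$, and let $x_1,\dots,x_4$ be its next intersections with $I$. The return map preserves length on the two sides of $I$. So for a set of $x_0$ of measure at least $\frac12$, all four chords are good.

Suppose that for one such $x_0$ the four chords are reversing and $x_0,\dots,x_4$ is monotone. Each chord cuts off from the slit sphere a disk containing neither endpoint of $I$. These disks lie alternately on the two sides of $I$, over consecutive intervals, so they are disjoint. Three of them miss $\infty$, and one of those has weight $a\le n/3$. Then \eqref{goodband} gives (i).

Otherwise, for each such $x_0$ there are $i<j\le i+2$ such that the leaf from $x_i$ to $x_j$ is a direct chord of the segment $J$ between these points. Indeed, we can take either one direct chord, or two consecutive reversing chords with $x_{i+1}$ not between $x_i$ and $x_{i+2}$. So $J$ is closed; let $d$ be its weight. In the first case $u_d^2=1-c_e^2$. In the second, $u_d\le v_m+v_{m'}$, where $m,m'$ are the weights of the two chords. In both cases \eqref{goodband} gives $u_d^2\lesssim s\Lambda$.

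Sliding along this leaf defines a translation $\tau$, from the $\rho$-neighborhood of $x_i$ into $I$, with $\tau x_i=x_j$. Put $N=\lceil\rho/|J|\rceil$ and $E=J\cup\tau J\cup\dots\cup\tau^{N-1}J$. Then $E\subset I$ is a segment containing $x_i$, and
\begin{equation}\label{spiral}
 |E|=N|J|\ge\rho,\qquad|\Delta(E)|=S(N,d)\,|\Delta(J)| .
\end{equation}
If $N\ge2$, Lemma~\ref{elem}(c) and Bernoulli's inequality give $(S/N)^{1/s}\le(1+cN^2u_d^2/s)^{-1/2}$. So for every $N$,
\begin{equation}\label{nuE}
 \nu(E)=N(S/N)^{1/s}\nu(J)\lesssim(1+\sqrt s/u_d)\,\nu(J).
\end{equation}

There are four possible values of $i$ and two directions of crossing, so the points $x_i$ obtained in this way fill a set of measure at least $\frac1{16}$. By the Vitali covering lemma, some disjoint family of the segments $E$ has total length at least $\frac1{80}$. These segments and the gaps between them partition $I$ into at most $3/\rho$ segments $J_l$, and $1\le\sum|\Delta(J_l)|=\sum|J_l|^{1-s}\nu(J_l)^s$. Lemma~\ref{partition} with $W=3/\rho$ shows that some $E$ has $\nu(E)\ge Z^{-C}$. Now \eqref{nuE} gives (ii).
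\end{proof}

\subsection{The arithmetic of the weights}
The next lemma removes the factor $\Lambda$. The point is that $Z$ can only be large if many powers of $\eta$ are close together, and then $G$ is correspondingly smaller.

\begin{lemma}\label{straight}
If $s\Lambda$ is small, then $G\lesssim s$.
\end{lemma}

\begin{proof}
Suppose first that Lemma~\ref{descent}(i) holds. We may assume that $Z$ is large and that $G\ge4s$. The latter gives $u_m^{1/(4s)}\le m/n$ for $m\le n/3$. Hence
\[
 Z\le3+3\sum_{m=1}^n\bigl(e^{-v_m^2/(8s)}+e^{-u_m^2/(8s)}\bigr).
\]
Divide the circle into arcs of length comparable to $\sqrt s$. The maxima of the summand on these arcs have bounded sum, so one arc contains $\eta^m$ for $\gtrsim Z$ values $m\le n$. Divide that arc, and also $[1,n]$, into $\lfloor c\sqrt Z\rfloor$ equal parts, with $c$ small. Two of these values of $m$ fall in the same part of both. Their difference $d$ satisfies
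\[
 1\le d\lesssim n/\sqrt Z,\qquad\eta^d=e^{i\delta},\qquad\delta^2\lesssim s/Z .
\]
Write $\eta^a=-e^{i\alpha}$ with $\alpha^2\lesssim s\Lambda$, so that $\alpha$ is small.

If $a|\delta|\le5d|\alpha|$, let $a'\in[1,d]$ be congruent to $a$ modulo $d$. Then $\eta^{a'}$ is within angle $6|\alpha|$ of $-1$, so $\psi_{a'}\lesssim s\Lambda$. Since $\log(n/a')\gtrsim\Lambda$, we get $G\lesssim s$.

If $a|\delta|>5d|\alpha|$, choose an integer $j$ with $|j\delta|\le2|\alpha|$ and $|2\alpha+j\delta|\le|\delta|$. Then $|j|d<a/2$. So $a'=a-jd$ and $d'=2a+jd$ satisfy $1\le a'<d'$ and $a'+d'=3a\le n$. Moreover $\psi_{a'}\lesssim s\Lambda$ and $u_{d'}^2\lesssim s/Z$. Lemma~\ref{elem}(a) with $K=Z$ gives $G\le F(a',d')\lesssim s$.

Now suppose that Lemma~\ref{descent}(ii) holds, and put $L=\log(2+s/u_d^2)$. By Lemma~\ref{bandlem} and \eqref{Zbound}, each side of $J$ has a band whose weight $m$ satisfies $2Zu_m^{1/(2s)}\ge\nu(J)$, and so
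\begin{equation}\label{psim}
 \psi_m\lesssim s(\Lambda+L).
\end{equation}
Since $s\Lambda$ and $u_d$ are small, any bound of this form implies $u_m\ge\sqrt{u_d}$. Lemma~\ref{elem}(b) then shows that \eqref{psim} passes from $m$ to $|m-d|$. By \eqref{sides}, it therefore holds for some index less than $d$ and for some index at most $n-d$. The smaller of the two, $a$, satisfies $a<d\le n-a$.

If $s/u_d^2\ge Z$, then Lemma~\ref{elem}(a) with $K=s/u_d^2$ gives $G\le F(a,d)\lesssim s$. Otherwise $L\lesssim\Lambda$, and both $\psi_a$ and $\psi_{d-a}$ are $\lesssim s\Lambda$. As $2a+(d-a)\le n$, one of $a$ and $d-a$ is at most $n/3$, and we are back in case (i).
\end{proof}

\subsection{Angles close to $2\pi/n$}
When $s\Lambda$ is not small we have $s\gtrsim1/\log n$. This will suffice unless $\theta$ is only slightly larger than $2\pi/n$. In that range we use Lemma~\ref{franks}(b). The area computed below is Squier's form, in the geometric guise given to it by Thurston \cite{Th2}.

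\begin{lemma}\label{center}
We have $n\theta>2\pi$. Suppose $n\theta=2\pi(1+y)$ with $y\le\frac12$. Then for each $J\subset I$ there is a point $p_J\in\C$ such that $|f-p_J|\le2|J|^{1-s}$ on $J$, and the holonomy of every chord of $J$ moves $p_J$ by $\lesssim\sqrt y\,|J|^{1-s}$.
\end{lemma}

\begin{proof}
From each puncture follow one vertical separatrix until it first meets $J$. Using $J$ as base point, these arcs give peripheral generators with $\gamma_1\cdots\gamma_k\gamma_\infty=1$. A chord crosses none of the arcs, so its loop is a product of consecutive elements of $\gamma_1,\dots,\gamma_k$, or the inverse of one. By Lemma~\ref{franks}(a), each generator fixes a point of $f(J)$. Write a generator of weight $m$ as the $m$th power of the rotation through $\theta$ about that point. We obtain rotations $r_1,\dots,r_{n'}$ through $\theta$, with centers $p_j\in f(J)$, whose product fixes a point $z_0\in f(J)$.

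Put $z_j=r_1\cdots r_jz_0$ and $p_j'=r_1\cdots r_{j-1}p_j$. Then $z_j-z_{j-1}=\eta^{j-1}(\eta-1)(z_0-p_j)$, and these vectors sum to zero. With $\omega=e^{2\pi i/n'}$ we can therefore write
\[
 \eta^j(z_0-p_j)=\sum_{l=1}^{n'-1}b_l\,\omega^{jl}\qquad(1\le j\le n').
\]

Cut $X$ along arcs from $\infty$ to the finite punctures which follow the chosen separatrices through $J$. Take a map as in Lemma~\ref{franks}(b) which sends these arcs to the straight segments from $z_0$ to the corresponding centers. The boundary of the fundamental domain maps, up to orientation and retraced edges, to the polygon $z_0,p_1',z_1,p_2',\dots,z_{n'}$. So this polygon has signed area zero. That is, the area of the polygon $z_0,z_1,\dots,z_{n'}$ is the sum of the areas $\frac14|z_j-z_{j-1}|^2\cot(\theta/2)$ of the triangles $p_j'z_{j-1}z_j$. In terms of the $b_l$, the former area is $\frac{n'}4|\eta-1|^2\sum|b_l|^2\cot(\pi l/n')$. Parseval's identity now gives
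\begin{equation}\label{isotropy}
 \sum_{l=1}^{n'-1}|b_l|^2\Bigl(\cot\frac{\pi l}{n'}-\cot\frac\theta2\Bigr)=0 .
\end{equation}

If $n'\theta<2\pi$, all the $b_l$ vanish. If $n'\theta=2\pi$, only $b_1$ can be nonzero, and $\omega=\eta$. In either case all $p_j$ coincide and $H$ has a global fixed point, which is impossible. So $n'\theta=2\pi(1+y')$ with $0<y'\le y$.

For $y\le\frac12$, the coefficient of $|b_1|^2$ in \eqref{isotropy} is $\lesssim n'y$, and the other coefficients are negative with modulus $\gtrsim n'$. Hence $\sum_{l\ge2}|b_l|^2\lesssim y|b_1|^2$. Also $|b_1|\le|J|^{1-s}$ by \eqref{extremal}. Put $p_J=z_0-b_1$. Since $|\eta^j-\omega^j|\le2\pi y$, the mean of $|p_j-p_J|$ is $\lesssim\sqrt y\,|J|^{1-s}$. A product of distinct $r_j$ moves $p_J$ by at most $\theta\sum_j|p_j-p_J|$, and $n'\theta\le3\pi$.
\end{proof}

\begin{lemma}\label{threshold}
Let $n\theta=2\pi(1+y)$ and $\varepsilon=\min_{1\le d\le n-1}u_d$. If $y$ is small and $s\le\frac1{12}$, then $\log(1/y)\lesssim s\log(1/\varepsilon)$.
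\end{lemma}

\begin{proof}
One end of $I$ has $|f-p_I|\ge\frac12$. Move from that end until $f$ has first changed by $\frac14$ in modulus. This gives a segment $I'$ with $|\Delta(I')|=\frac14$ on which $|f-p_I|\ge\frac14$. We will cover most of $I'$ by segments on which $\Delta$ is small.

Put $M=\lfloor y^{-1/8}\rfloor$ and $\rho=1/(nM^3)$. For $x\in I$ let $x_i$, $|i|\le M^2$, be the successive intersections of its leaf with $I$, where $x_0=x$. Call $x$ \emph{typical} if the chords joining these points exist and lie more than $\rho$ from the vertical sides of their bands, and some $x_i$ lies in $(x,x+1/M]$. The first condition fails on a set of measure $\lesssim nM^2\rho=1/M$. For the second, divide $I$ into $M$ equal cells. If it fails, then $x$ is the rightmost of the $x_i$ in its cell. Among any $M^2$ consecutive intersections of a leaf with $I$, at most $M$ have this property. By invariance of length, the second condition fails on a set of measure at most $1/M$.

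Let $x\in I'$ be typical, let $x'$ be the nearest $x_i$ to its right, and put $J=[x,x']$. The leaf from $x$ to $x'$ is a chord of $J$, say of weight $m$. Its holonomy is a product of at most $M^2$ holonomies of chords of $I$, so it moves $p_I$ by $\lesssim M^2\sqrt y\le M^{-2}$. It moves $f(x)$ by $|\Delta(J)|\le M^{-1/2}$. Since $|f(x)-p_I|\ge\frac14$, we conclude that $u_m\lesssim M^{-1/2}$. Now Lemma~\ref{center}, applied to $J$ itself, gives
\[
 |\Delta(J)|\lesssim(u_m+\sqrt y)\,|J|^{1-s}\lesssim M^{-1/2}|J|^{1-s}.
\]

Sliding along this chord is defined on the $\rho$-neighborhood of $x$. If it is a reflection, it has no fixed point there, because a nonsingular leaf cannot return to a point in the opposite direction. In that case $|J|\ge\rho$, and we put $E_x=J$. If it is a translation, we put $E_x=[x,x+N|J|]$ with $N=\lceil\rho/|J|\rceil$. Then $m\le n-1$, and \eqref{spiral} holds with $S\le\min(N,1/\varepsilon)\le N^{1-s}\varepsilon^{-s}$. In both cases $E_x\subset I$ has left endpoint $x$, and
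\[
 \rho\le|E_x|\le2/M,\qquad|\Delta(E_x)|\lesssim M^{-1/2}\varepsilon^{-s}|E_x|^{1-s}.
\]

Choose a compact set of typical points in $I'$ whose complement has measure $\lesssim1/M$. Moving from left to right, take the first point $x$ of this set, lay down $E_x$, and continue from its right endpoint. Stop when no point remains or the next segment would leave $I'$. This uses at most $1/\rho$ segments and leaves at most $1+1/\rho$ gaps, of total length $\lesssim1/M$. We use \eqref{extremal} on the gaps and apply H\"older's inequality to both sums, obtaining
\[
 \tfrac14=|\Delta(I')|\lesssim\rho^{-s}\bigl(M^{-1/2}\varepsilon^{-s}+M^{-(1-s)}\bigr)\lesssim M^{-1/4}(n/\varepsilon)^s .
\]
Since $\varepsilon\le u_1\lesssim1/n$, this says $M^{1/4}\lesssim\varepsilon^{-2s}$. The lemma follows for small $y$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm2}]
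By Lemma~\ref{upper} it remains to show $G\lesssim1-\kappa$. We may assume that $\kappa>0$ and $G>0$, and we must show $G\lesssim s$ for $s$ as in \eqref{defs}. If $s\Lambda$ is small this is Lemma~\ref{straight}, so assume $s\gtrsim1/\log n$. Since $G\le1$, we may also assume that $s\le\frac1{12}$ and that $n$ is large. By Lemma~\ref{center}, $n\theta=2\pi(1+y)$ with $y>0$.

If $y\ge1$, take $a=\lfloor\pi/\theta\rfloor$. Then $\psi_a\lesssim\theta^2$ and $n/a\ge n\theta/\pi\ge4$. Considering $\theta\ge n^{-1/2}$ and $\theta<n^{-1/2}$ separately, we get
\[
 G\lesssim\frac{\theta^2}{\log(n\theta/\pi)}\lesssim\frac1{\log n}\lesssim s .
\]

If $y<1$, let $d$ be the integer in $[1,n-1]$ nearest to $2\pi/\theta=n/(1+y)$. Then $u_d$ is the number $\varepsilon$ of Lemma~\ref{threshold}, and $\varepsilon\lesssim1/n$. Take $a=\min(n-d,\lfloor d/2\rfloor)$. Since $n-d\ge\max(1,ny/2-1)\ge ny/4$, we have $u_a\gtrsim y$. Lemma~\ref{elem}(a) with $K=\varepsilon^{-2}$ gives
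\[
 G\lesssim\frac{\log(2/y)}{\log(1/\varepsilon)} .
\]
If $y$ is small, this is $\lesssim s$ by Lemma~\ref{threshold}. Otherwise it is $\lesssim1/\log n\lesssim s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thm2}, $\kappa=1$ exactly when $G=0$. If $\eta$ has order $d\in[2,n-1]$, then $F(1,d)=0$. Conversely, if $G=0$ then $\eta\ne1$, and either $\eta^d=1$ with $d\le n-1$, or $\eta^{2a}=1$ with $2a\le2n/3\le n-1$.

If $\theta\le2\pi/n$, then $\kappa=0$ by the first assertion of Lemma~\ref{center}. If $\theta>2\pi/n$, then \eqref{UVinv} with $k=n$ gives a Burau eigenvalue outside the unit circle, so $\kappa>0$. The last assertion is Lemma~\ref{pAlem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Let $\Psi$ be the minimum on the right. By periodicity it is attained at some $a<d$. As $\eta\to\zeta$, use \eqref{twistbound} with $N=\lfloor1/(u_d\log(1/u_d))\rfloor$. The numerator tends to $\Psi$, and $\arsinh N\sim\log(1/|\eta-\zeta|)$. So the upper limit is at most $\Psi$, and $\kappa\to1$.

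For the lower limit we may assume $\Psi>0$. Then no $a\le n/3$ has $\zeta^a=-1$, since such an $a$ would satisfy $d\le2a$ and hence $a\le n-d$. For $\eta\ne\zeta$ near $\zeta$ we have $\kappa<1$, and we choose $s$ in \eqref{defs} with $s\sim1-\kappa$. As $n$ is fixed, $Z$ is bounded and $s\Lambda\to0$. So for $\eta$ near $\zeta$, Lemma~\ref{descent} applies and its alternative (i) fails.

We obtain a closed segment $J$ whose weight $d'$ satisfies $u_{d'}\to0$. Thus $d$ divides $d'$, and $\nu(J)\ge c_n|\eta-\zeta|$ for some $c_n>0$. Apply Lemma~\ref{bandlem} on the side of $\infty$. It gives a band whose weight $m$ satisfies
\[
 \psi_m\le s\bigl(\log(1/|\eta-\zeta|)+O_n(1)\bigr).
\]
By \eqref{sides}, $m$ is congruent modulo $d$ to some $b$ with $1\le b\le n-d'\le n-d$. Hence $\psi_m\ge\Psi-o(1)$, as required.

(b) Put $x=|\pi-\theta|$. For $m\le n$ we have $\max(u_m,v_m)=\cos(mx/2)\le u_1$. Now apply Corollary~\ref{explicit} and \eqref{polybound}.

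(c) Here constants may depend on $\theta$. We have $u_m\gtrsim1/m$, and so $\psi_m\ge v_m^2/2\ge u_{2m}^2/8\gtrsim m^{-2}$. With Lemma~\ref{elem}(a) this gives $G\gtrsim n^{-2}$. On the other hand, the points $\eta^a$ with $a\le n/3$ are $O(1/n)$-dense in the circle. One of them has $\psi_a\lesssim n^{-2}$, so $G\lesssim n^{-2}$. Theorem~\ref{thm2} completes the proof.
\end{proof}

\end{document}
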